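\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\p}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pp}{\operatorname{pp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

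\begin{document}

\title{A characterization of modified mock theta functions\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Abstract}
Kac and Wakimoto characterized the modified mock theta functions of rank one and left the case of higher rank open. We give a characterization for integral lattices of any signature, with no assumption on the position of the poles. It follows from a classification of all solutions, with arbitrary polar divisor, of the relevant elliptic and differential equations. We also compute the dimension of the space of solutions with prescribed poles, and we find all meromorphic solutions.

\section{Introduction}
The characters of affine Lie superalgebras led Kac and Wakimoto to the mock theta functions
\begin{equation}\label{e0.1}
\Theta_{\lambda;B}(\tau,z)=\sum_{\mu\in\lambda+L}
\frac{q^{(\mu|\mu)/2}\,e^{2\pi i(\mu|z)}}{\prod_{\beta\in B}\bigl(1-q^{-(\mu|\beta)}e^{-2\pi i(\beta|z)}\bigr)},
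\qquad q=e^{2\pi i\tau}.
\end{equation}
Here $L$ is a positive definite lattice, $B$ is a linearly independent set of pairwise orthogonal isotropic vectors, and $z\in\CC L\oplus\CC B$. We absorb the degree into the bilinear form. For $B=\emptyset$ these are theta functions, and their span is singled out by three properties: holomorphy, elliptic invariance, and the heat equation $DF=0$ (\cite{K}, Proposition 13.3).

For $B\neq\emptyset$ one has to add real analytic terms, in the manner of Zwegers \cite{Z}, to get a modular function. When $\operatorname{rank}L=|B|=1$, the modified function is characterized in \cite{KW}, Theorems 2.2 and 2.3. The axioms there prescribe simple poles on two given divisors, require analyticity of an antiholomorphic derivative, and include a second heat equation $\bar DF=0$. In two exceptional cases there is an additional meromorphic solution, an affine superdenominator. The introduction of \cite{KW} points out that no such characterization is known in higher rank.

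The modified functions themselves are by now well understood. An iterative modification, which ends in a product of rank one functions and a theta function, is given in \cite{KW3}. Completions by generalized error functions were found by Alexandrov, Banerjee, Manschot and Pioline \cite{ABMP} and Nazaroglu \cite{N}, and worked out for general Appell functions by Chattopadhyaya and Manschot \cite{CM1}, \cite{CM2}. The functions $\tT_{\lambda;B}$ below are completions of this kind, and we claim no novelty for their construction. On the axiomatic side, the closest work we know, apart from \cite{KW}, is the theory of H-harmonic Maass--Jacobi forms \cite{BRR}, \cite{WR}. It starts from modular invariance and gives decompositions with undetermined modular or meromorphic coefficients. In \cite{WR} the singularities are placed on torsion hyperplanes by definition.

In this paper we solve the characterization problem for every integral lattice $M$, of any signature $(\ell-n,n)$. We assume neither modular invariance nor anything about the polar divisor. The results are the following.
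\begin{itemize}
\item The span of the modified mock theta functions is characterized by analyticity, elliptic invariance, the equations $DF=\bar DF=0$, and local integrability of $|F|^s$ for $s<2$ (Theorem \ref{tA}). The last condition is automatic for $n\le1$, but not for $n\geq2$.
\item Without that condition there are further solutions. We list all of them, in every weight $\ell/2+k$, $k\in\ZZ$ (Theorem \ref{tB}).
\item The solutions of weight $\ell/2$ with denominator $\prod_{\beta\in R}\vartheta_{11}(\tau,(\beta|z))$ form a space of dimension $|M^*/M|\sum_S(-1)^{|S|-n}$, where $S$ runs over the sublists of $R$ with $(S|S)=0$ and $|S|\geq n$ (Theorem \ref{tC}).
\item The meromorphic solutions are spanned by explicit series, which generalize the exceptional solutions of \cite{KW} (Theorem \ref{tD}).
\end{itemize}
The two theorems of \cite{KW} are recovered from the case of a unimodular lattice of signature $(1,1)$, see Remark \ref{rKW}.

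Several ideas in the proofs come from elsewhere. Removing poles by subtracting Appell sums goes back to \cite{Z}, Chapter 3. The Gaussian series (\ref{e2.6}) extends a rank one formula of Eguchi and Sugawara \cite{ES}. Principal parts in several variables are taken in the sense of Brion and Vergne \cite{BV}. The end of the proof of Theorem \ref{tD} imitates the proof of the Solomon--Tits theorem \cite{S}.

Section 1 fixes notation and treats solutions without poles. In Section 2 we define the modified functions and state the theorems. In Section 3 we deduce the theorems from Lemmas \ref{L1}--\ref{L4}, which are proved in Section 4.

\section{Theta functions of an indefinite lattice}
Let $V$ be a real vector space of dimension $\ell$ with a non-degenerate symmetric bilinear form $(\,.\,|\,.\,)$. Let $M\subset V$ be a lattice of rank $\ell$, contained in its dual lattice $M^*$. A subspace of $V$ is \emph{rational} if it is spanned by vectors of $M$, and \emph{isotropic} if the form vanishes on it. Fix an orthogonal decomposition $V=V_+\oplus V_-$ into a positive and a negative definite subspace, not necessarily rational, and let $n=\dim V_-$. For $x=x_++x_-$ put $|x|^2=(x|x)$ and $\|x\|^2=|x_+|^2-|x_-|^2$. We write $\ee(c)=e^{2\pi ic}$.

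Let $X=\{(\tau,z)\mid \Im\tau>0,\ z\in V_\CC\}$, and write
\[
y=\Im\tau,\qquad a=y^{-1}\Im z\in V,\qquad z=u+v,\quad u\in (V_+)_\CC,\ v\in(V_-)_\CC .
\]
A function on an open subset of $X$ is \emph{regular} if it is real analytic, and holomorphic in $u$. For $b,\mu\in V$ let
\[
(p_bF)(\tau,z)=F(\tau,z+b),\qquad (t_\mu F)(\tau,z)=q^{|\mu|^2/2}\,\ee((\mu|z))\,F(\tau,z+\mu\tau).
\]
Both $p$ and $t$ are actions of the additive group $V$, and
\begin{equation}\label{e1.1}
p_bt_\mu=\ee((\mu|b))\,t_\mu p_b .
\end{equation}
On the quantity $e^{-\pi y|a|^2}|F|$ these operators act as the plain translations by $b$ and $\mu\tau$.

Denote by $\p_\gamma$ and $\bar\p_\gamma$ the derivatives in $z$ and $\bar z$ in the direction $\gamma$. Denote by $\Box$ and $\bar\Box$ the Laplace operators of $(\,.\,|\,.\,)$ in $z$ and $\bar z$. For $k\in\ZZ$ put
\begin{equation}\label{e1.2}
D=4\pi i\,\p_\tau-\Box,\qquad \bar D=4\pi i\,(\p_{\bar\tau}+\bar\p_a)-\bar\Box,\qquad
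D_k=y^{-k}Dy^k=D+\frac{2\pi k}{y}.
\end{equation}
These operators preserve regularity and commute with all $p_b$ and $t_\mu$. For $\bar D$ this holds because it commutes with multiplication by holomorphic functions, and $\p_{\bar\tau}+\bar\p_a$ is the $\bar\tau$-derivative at fixed $a$ and $z-a\tau$.

Let $\cH_k(V)$ be the space of functions $y^{-k/2}P(\sqrt y\,a_-)$, where $P(x)=h(\p_x)e^{-2\pi\|x\|^2}$ for $x\in V_-$, and $h$ is a homogeneous polynomial of degree $-n-k$. For $n=0$ this means $\cH_0=\CC$ and $\cH_k=0$ for $k\neq0$. As a series in $x^{-1}$,
\begin{equation}\label{e1.3}
\sum_k\dim\cH_k(V)\,x^k=(x-1)^{-n}.
\end{equation}
The next proposition says that the solutions without poles are Siegel theta functions.

\begin{proposition}\label{p1}
The regular functions on $X$ which are fixed by $t_M$ and $p_{M^*}$, and killed by $D_k$ and $\bar D$, are exactly the series $\sum_{\mu\in M}t_\mu\psi$ with $\psi\in\cH_k(V)$. The series determines $\psi$.
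\end{proposition}

\begin{proof}
Let $F$ be such a function, and let $\psi$ be the mean of $p_bF$ over $b\in V/M^*$. By $t_M$-invariance, the Fourier expansion of $F$ is $\sum_{\mu\in M}t_\mu\psi$. The function $\psi$ is regular and depends only on $\tau$ and $a$, hence only on $\tau$ and $a_-$. Let $\mathsf E$ and $\mathsf L$ be the Euler operator and the Euclidean Laplacian of $V_-$, and let $\tau_1=\Re\tau$. In the variables $\tau_1,y,a_-$ the equations $(D_k-\bar D)\psi=0$ and $\bar D\psi=0$ read
\[
2y\,\p_y\psi=(\mathsf E-k)\psi,\qquad 2\pi i\,\p_{\tau_1}\psi=2\pi\,\p_y\psi+\frac1{4y^2}\mathsf L\psi .
\]
The first gives $\psi=y^{-k/2}P(\tau_1,\sqrt y\,a_-)$. The second becomes $2iy\,\p_{\tau_1}P=(\mathsf E+\frac1{4\pi}\mathsf L-k)P$ for all $y>0$. So $P$ is independent of $\tau_1$ and satisfies the equation of Vign\'eras \cite{V},
\[
\Bigl(\mathsf E+\frac1{4\pi}\mathsf L\Bigr)P=kP .
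\]
For fixed $\tau$ the function $e^{-\pi y|a|^2}|F|$ is periodic, hence bounded. Therefore $P(x)=O(e^{-\pi\|x\|^2})$, and the Fourier transform $\widehat P$ is smooth. The equation says that $e^{\pi\|\xi\|^2/2}\widehat P(\xi)$ is homogeneous of degree $-n-k$. A smooth homogeneous function is a polynomial, so $\psi\in\cH_k(V)$. Conversely, the same computation shows that $D_k$ and $\bar D$ kill $\cH_k(V)$, and the series converges like a positive definite theta series.
\end{proof}

\section{Modified mock theta functions}
Let $W\subset V$ be a rational isotropic subspace of dimension $r$. It projects isomorphically onto subspaces $W_\pm\subset V_\pm$, so $0\le r\le n$. The space $V'=(W_+\oplus W_-)^\perp\cong W^\perp/W$ is the sum of its intersections $V'_\pm$ with $V_\pm$, and $\dim V'_-=n-r$. A prime will denote the orthogonal projection of a vector to $V'$, or an operator attached to $V'$. Let $M'\subset V'$ be the projection of $M\cap W^\perp$. Its dual lattice is the projection of $M^*\cap W^\perp$.

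Choose an orthonormal basis $e_i^+$ of $W_+$, and $e_i^-\in W_-$ with $e_i^++e_i^-\in W$. We use the coordinates
\begin{equation}\label{e2.1}
z=\sum_{i=1}^r\bigl(w_ie_i^++v_i(e_i^++e_i^-)\bigr)+z',\qquad\text{in which}\quad
\Box=\sum_i(2\p_{w_i}\p_{v_i}-\p_{v_i}^2)+\Box' .
\end{equation}
Thus $w_i=(e_i^++e_i^-|z)$, and regular functions are holomorphic in $w$.

An \emph{isotropic set} is a linearly independent set $B=\{\beta_1,\dots,\beta_r\}\subset M$ with $(B|B)=0$. Let $W=\RR B$, and define $c_j\in W_-$ by $(c_j|\beta_i)=\delta_{ij}$. Put
\begin{equation}\label{e2.2}
P_B(x)=\Bigl(\frac{-1}{\sqrt2}\Bigr)^{r}e^{-2\pi\|x'_-\|^2}\int_{W_-}e^{-2\pi\|\xi\|^2}
\prod_{j=1}^r\bigl(\sgn(\beta_j|x)+\sgn(c_j|x+\xi)\bigr)\,d\xi ,
\end{equation}
and, for $\lambda\in M^*/M$,
\begin{equation}\label{e2.3}
\tT_{\lambda;B}(\tau,z)=y^{(n-r)/2}\sum_{\mu\in\lambda+M}P_B\bigl(\sqrt y\,(\mu+a)\bigr)\,q^{|\mu|^2/2}\,\ee((\mu|z)).
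\end{equation}
By Lemma \ref{L4}, this converges when no $(\beta_j|a)$ is an integer, and continues to $X$ with poles. For $|B|=n$ we call $\tT_{\lambda;B}$ a \emph{modified mock theta function}. We shall also need
\begin{equation}\label{e2.4}
g_B=\frac{[M\cap W:\ZZ B]}{\prod_{\beta\in B}2\pi i(\beta|z)},\qquad
\psi_W=y^{(n-r)/2}e^{-2\pi y\|a'_-\|^2}\in\cH_{r-n}(V').
\end{equation}

\begin{example}\label{x1}
In the situation of (\ref{e0.1}), suppose that $M=L\oplus\ZZ B$ is integral, and take $V_+=\RR L$ and $\lambda\in M^*$. Then $n=|B|$. Expanding the denominators in geometric series turns (\ref{e0.1}) into
\[
\sum_{\mu\in\lambda+M}\Bigl(-\frac12\Bigr)^n\prod_j\Bigl(\sgn(\beta_j|\mu+a)+\sgn\bigl((c_j|\mu-\lambda)-\tfrac12\bigr)\Bigr)q^{|\mu|^2/2}\ee((\mu|z)).
\]
So $\tT_{\lambda;B}$ is obtained from $\Theta_{\lambda;B}$ by smoothing the second sign in each factor, as in \cite{Z}, \cite{ABMP}, \cite{CM1}.
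\end{example}

Let $\cF_k$ be the space of functions $F$, defined on a dense open subset of $X$, which satisfy:
\begin{enumerate}
\item[(F1)] near every point of $X$ one has $F=G/H$, with $G$ regular and $H\not\equiv0$ holomorphic;
\item[(F2)] $p_\alpha F=t_\alpha F=F$ for all $\alpha\in M$;
\item[(F3)] $D_kF=0$ and $\bar DF=0$.
\end{enumerate}
Functions which agree on a dense open set are identified. We also consider the condition
\begin{enumerate}
\item[(F4)] $|F|^s$ is locally integrable on $X$ for all $0<s<2$.
\end{enumerate}

\begin{theorem}\label{tA}
\begin{enumerate}
\item[(a)] A function lies in $\cF_0$ and satisfies {\rm(F4)} if and only if it is a finite linear combination of the $\tT_{\lambda;B}$ with $\lambda\in M^*/M$ and $|B|=n$. If $n\le1$, condition {\rm(F4)} can be omitted.
\item[(b)] Such a combination $\sum c_{\lambda,B}\tT_{\lambda;B}$ is zero if and only if $\sum_{\RR B=W}c_{\lambda,B}\,g_B=0$ for all $\lambda$ and $W$.
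\end{enumerate}
\end{theorem}

We now describe all of $\cF_k$. In what follows $R$ is a finite list of non-zero isotropic vectors of $M$, with repetitions allowed. Let $\vartheta_{11}(\tau,\cdot)$ be the odd Jacobi theta function, whose zeros are simple and form the lattice $\ZZ\tau+\ZZ$. Put
\[
\cF_k(R)=\Bigl\{F\in\cF_k\Bigm| F\prod_{\beta\in R}\vartheta_{11}(\tau,(\beta|z))\text{ is regular on }X\Bigr\}.
\]
For a rational subspace $W$ of dimension $r$ and $d\ge0$, let $\cG_d(W)$ be the span of the fractions $1/\prod_{\beta\in S}(\beta|z)$, where $S$ is a list of $r+d$ non-zero vectors of $M$ with $\RR S=W$. For isotropic $W$ let
\begin{equation}\label{e2.5}
\cK_k(W)=\bigoplus_{d\geq0}\cG_d(W)\otimes\cH_{k-d}(V'),
\end{equation}
regarded as a space of functions on $X$. Define $\cG_d(W;R)$ and $\cK_k(W;R)$ in the same way, using only sublists $S$ of $R$. For $\kappa\in\cK_k(W)$ put
\begin{equation}\label{e2.6}
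\cE_W(\kappa)=\sum_{\substack{\mu\in M/(M\cap W)\\ b\in M^*/(M^*\cap W^\perp)}}t_\mu p_b(\omega_W\kappa),\qquad
\omega_W=\exp\Bigl(-\frac{\pi}{2y}\sum_iw_i(w_i+2v_i-2\bar v_i)\Bigr).
\end{equation}
The terms are well defined, since $\omega_W\kappa$ is fixed by $t_W$ and $p_{W^\perp}$, and $t_M$ commutes with $p_{M^*}$.

\begin{theorem}\label{tB}
For every $k\in\ZZ$ the maps $t_\lambda\cE_W$ give isomorphisms
\[
\bigoplus_{\lambda\in M^*/M}\bigoplus_W\cK_k(W)\cong\cF_k,\qquad
\bigoplus_{\lambda\in M^*/M}\bigoplus_W\cK_k(W;R)\cong\cF_k(R).
\]
Here $W$ runs over all rational isotropic subspaces, including $0$.
\end{theorem}

\begin{theorem}\label{tC}
\begin{enumerate}
\item[(a)] Let $S$ run over the sublists of $R$ with $(S|S)=0$, including the empty one. Then, as Laurent series in $x^{-1}$,
\[
\sum_k\dim\cF_k(R)\,x^k=|M^*/M|\sum_S(x-1)^{|S|-n}.
\]
In particular, $\dim\cF_0(R)=|M^*/M|\sum_{|S|\geq n}(-1)^{|S|-n}$.
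\item[(b)] The $\tT_{\lambda;B}$ with $B\subset R$ and $|B|=n$ span $\cF_0(R)$ if and only if any $n$ pairwise orthogonal members of $R$ are linearly independent.
\item[(c)] If every pairwise orthogonal sublist of $R$ is linearly independent, these functions form a basis of $\cF_0(R)$. In particular, for an isotropic set $B$ with $|B|=n$, the space $\cF_0(B)$ has the basis $\{\tT_{\lambda;B}\}_{\lambda\in M^*/M}$.
\end{enumerate}
\end{theorem}

A \emph{frame} is a list $R=(\beta_1^+,\beta_1^-,\dots,\beta_n^+,\beta_n^-)$ of isotropic vectors of $M$ such that $(\beta_j^+|\beta_j^-)>0$, and vectors with different lower indices are orthogonal. For a frame put
\begin{equation}\label{e2.7}
\Phi_{\lambda;R}=\Bigl(-\frac12\Bigr)^n\sum_{\mu\in\lambda+M}\prod_{j=1}^n\bigl(\sgn(\beta_j^+|\mu+a)+\sgn(\beta_j^-|\mu+a)\bigr)q^{|\mu|^2/2}\ee((\mu|z)).
\end{equation}
For $n=1$ these are series of G\"ottsche and Zagier \cite{GZ}.

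\begin{theorem}\label{tD}
The series $\Phi_{\lambda;R}$ continues meromorphically to $X$, and equals the sum of the $2^n$ functions $\tT_{\lambda;B}$ with $B\subset R$, $|B|=n$. A meromorphic function on $X$ satisfies {\rm(F2)} and $DF=0$ if and only if it is a finite linear combination of the $\Phi_{\lambda;R}$.
\end{theorem}

\begin{remark}\label{rchar}
Let $\sigma,\sigma'\in V$, and replace (F2) by $p_\alpha F=\ee((\sigma|\alpha))F$, $t_\alpha F=\ee((\sigma'|\alpha))F$. By (\ref{e1.1}), the resulting space is $t_\sigma p_{-\sigma'}\cF_k$. So the theorems carry over to all unitary characters, and in particular to signed mock theta functions.
\end{remark}

\begin{remark}\label{rKW}
Let $m\in\frac12\ZZ_{>0}$ and $s,s'\in\frac12\ZZ$. Take $V=\RR^2$ with $|(u,v)|^2=2m(u^2-v^2)$, and
\[
\beta=\bigl(\tfrac1{2m},\tfrac1{2m}\bigr),\qquad M=\ZZ^2+\ZZ\beta=M^*,\qquad\sigma=-s\beta,\quad\sigma'=-s'\beta .
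\]
The conditions of Remark \ref{rchar} are then the elliptic axioms of the space $\cF^{[m;s,s']}$ of \cite{KW}. The operators $2mD$ and $2m\bar D$ are those of that paper, the second one normalized as in the proof of its Lemma 4.6.

There are two isotropic lines. They are spanned by $\beta$ and by the primitive vector $\gamma$ with $(\gamma|z)=m_1(u+v)$, where $m_1=m$ if $m\in\ZZ$ and $m_1=2m$ otherwise. By Theorem \ref{tA}, the space of solutions with arbitrary poles is always two-dimensional, with basis $t_\sigma p_{-\sigma'}\tT_{0;\{\beta\}}$, $t_\sigma p_{-\sigma'}\tT_{0;\{\gamma\}}$. By Example \ref{x1}, the first function agrees term by term with $\widetilde\varphi^{\pm[m,s]}$ of \cite{KW}. The second has its poles exactly at
\[
u+v\in\frac{s\tau-s'}{m}+\frac1{m_1}(\ZZ\tau+\ZZ).
\]
The axioms of \cite{KW} allow this only if the set lies in $\ZZ\tau+\ZZ$, that is, if $m=\frac12$, or if $m=1$ and $s,s'\in\ZZ$. These are the exceptional cases of \cite{KW}, Theorem 2.3. By Theorem \ref{tD}, the superdenominator occurring there is a multiple of the sum of our two basis vectors.
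\end{remark}

\begin{remark}
Suppose that $n\geq2$ and that $M$ contains an isotropic vector $\beta\ne0$. For $W=\RR\beta$, the function $\cE_W((\beta|z)^{-n}\psi_W)$ lies in $\cF_0$, but by Theorem \ref{tB} it is not a combination of modified mock theta functions. So (F4) is needed. Both equations in (F3) are needed too, since either one alone is preserved under multiplication by all antiholomorphic, or all holomorphic, functions of $\tau$.
\end{remark}

\begin{remark}
Let $M$ be even. Then $\cF_k$ and $\cF_k(R)$ are invariant under the usual action of weight $\ell/2+k$ of the double cover of $SL_2(\ZZ)$. Indeed, (F1), (F2) and the divisors are preserved, $\bar D$ is covariant in every weight, and $D$ is covariant in weight $\ell/2$ (\cite{K}, Lemma 13.2). Finally, $y^kF$ transforms with weight $\ell/2$ up to an antiholomorphic factor, which commutes with $D$.
\end{remark}

\section{Proof of Theorems \ref{tA}--\ref{tD}}
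The finite group $M^*/M$ acts on $\cF_k$ through the $p_b$. Let $\cF_k^0$ be the subspace of invariants. By (\ref{e1.1}), the eigenspace decomposition is
\begin{equation}\label{e3.1}
\cF_k=\bigoplus_{\lambda\in M^*/M}t_\lambda\cF_k^0 .
\end{equation}
The operators $p_b,t_\lambda$ with $b,\lambda\in M^*$ preserve $\cF_k(R)$, condition (F4) and meromorphy. Also $\tT_{\lambda;B}=t_\lambda\tT_{0;B}$ and $\Phi_{\lambda;R}=t_\lambda\Phi_{0;R}$. So it suffices to treat $\cF_k^0$ and $\lambda=0$.

Call a hyperplane of $X$ \emph{special} if it has an equation $(\beta|z)+j\tau+j'=0$ with $0\ne\beta\in M$ and $j,j'\in\ZZ$. We say that $F$ has \emph{polar rank} $\le r$ if near each point it is a finite sum of terms $G/\prod_iH_i$ of the following kind: $G$ is regular, and the $H_i$ are equations of special hyperplanes through that point, possibly repeated, whose intersection has codimension $\le r$. Polar rank $\le-1$ means $F=0$.

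Let $W$ be a rational subspace of dimension $r$, and put $Y_W=\{(\tau,z)\mid z\in W_\CC^\perp\}$. Take linear coordinates $w$ on $V_\CC/W_\CC^\perp$ and complete them to linear coordinates on $V_\CC$, using (\ref{e2.1}) if $W$ is isotropic. Let $\cR(W)$ be the ring of rational functions of $w$ whose denominators are products of forms $(\beta|z)$, $0\neq\beta\in M\cap W$. Let $\cN(W)$ be the span of those fractions in which the vectors of the denominator do not span $W$. It is stable under the $w_i$ and $\p_{w_i}$. By \cite{BV}, Theorem 1, applied to finite sets of vectors $\beta$,
\begin{equation}\label{e3.2}
\cR(W)/\cN(W)\cong\bigoplus_{d\geq0}\cG_d(W),\quad\text{and this module is torsion free over }\CC[\p_w].
\end{equation}
Note that $\cG_d(W)$ is homogeneous of degree $-r-d$.

Suppose that $F=G/Q$ near a point of $Y_W$, where $G$ is regular and $Q$ is a denominator as above. For $F\in\cF_k(R)$ this holds on a dense open subset of $Y_W$. Expand $G$ in powers of $w$, treating the other holomorphic coordinates and $\bar\tau,\bar v$ as independent parameters, and project each term of $G/Q$ to $\cR(W)/\cN(W)$. Only finitely many terms survive. Their sum is the \emph{principal part} $\pp_WF$, and its non-zero component of lowest degree in $w$ is its \emph{leading term}. The operation $\pp_W$ commutes with derivatives and with multiplication by regular functions. For isotropic $W$ the parameters are just the coordinates on $Y_W$ and their conjugates. For $W=0$ we have $\pp_WF=F$.

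\begin{lemma}\label{L1}
Every $F\in\cF_k$ lies in $\cF_k(R)$ for some $R$.
\end{lemma}

\begin{lemma}\label{L2}
Let $F\in\cF_k^0\cap\cF_k(R)$ have polar rank $\le r$, and let $W$ run over the rational isotropic subspaces of dimension $r$.
\begin{enumerate}
\item[(a)] If $\pp_WF\neq0$, its leading term is $\sum_{\nu\in M'}t_\nu\kappa$ for some $d\ge0$ and some $\kappa\in\cG_d(W;R)\otimes\cH_{k-d}(V')$.
\item[(b)] If $\pp_WF=0$ for all $W$, then $F$ has polar rank $\le r-1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L3}
Let $\kappa=\kappa_0+\dots+\kappa_d\in\cK_k(W;R)$ be decomposed as in (\ref{e2.5}), with $\kappa_d\neq0$.
\begin{enumerate}
\item[(a)] $\cE_W(\kappa)$ lies in $\cF_k^0\cap\cF_k(R)$ and has polar rank $\le\dim W$.
\item[(b)] The leading term of $\pp_W\cE_W(\kappa)$ is $\sum_{\nu\in M'}t_\nu\kappa_d\neq0$. If $U\not\subset W$, then $\pp_U\cE_W(\kappa)=0$.
\item[(c)] If $d=0$, then $\cE_W(\kappa)$ and all $\bar\p_\gamma\cE_W(\kappa)$ satisfy {\rm(F4)}.
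\end{enumerate}
\end{lemma}

\begin{lemma}\label{L4}
Let $B$ be an isotropic set and $W=\RR B$.
\begin{enumerate}
\item[(a)] The series (\ref{e2.3}) converges absolutely and locally uniformly where no $(\beta_j|a)$ is an integer, and there $\tT_{0;B}=\cE_W(g_B\psi_W)$.
\item[(b)] If $|B|=n$ and $\gamma\in V$, then
$\displaystyle y\,\bar\p_\gamma\tT_{0;B}=-\frac{i}{\sqrt2}\sum_j\frac{(c_j|\gamma)}{\|c_j\|}\,\tT_{0;B\setminus\{\beta_j\}}$.
\end{enumerate}
\end{lemma}

We assume these lemmas for now, and begin with the classification.

\begin{proof}[Proof of Theorem \ref{tB}]
Consider a finite sum $\sum_W\cE_W(\kappa_W)$, and choose $W$ of maximal dimension with $\kappa_W\neq0$. By Lemma \ref{L3}(b), $\pp_W$ of the sum is non-zero. This proves injectivity.

Let $F\in\cF_k^0\cap\cF_k(R)$ have polar rank $\le r$; this is always true for $r=\ell$. Only finitely many $W$ of dimension $r$ have $\pp_WF\ne0$, since by Lemma \ref{L2}(a) they are spanned by sublists of $R$. For one of them, take $\kappa$ from Lemma \ref{L2}(a) and replace $F$ by $F-\cE_W(\kappa)$. By Lemma \ref{L3}, this keeps the hypotheses on $F$, lowers $d$ or kills $\pp_WF$, and does not change $\pp_UF$ for the other $U$ of dimension $r$. After finitely many steps Lemma \ref{L2}(b) applies. Induction on $r$ gives the second isomorphism, and the first follows by Lemma \ref{L1}.
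\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
We first show that, for isotropic $W$ of dimension $r$,
\begin{equation}\label{e3.3}
\text{if }\pp_WF\text{ has a non-zero component of degree}<-r,\text{ then (F4) fails.}
\end{equation}
Indeed, the expansion of $F=G/Q$ in $w$ then starts in degree $\le-r-1$. Hence $|F|\geq c\|w\|^{-r-1}$ for small $w$ in an open cone of $\CC^r$, with the other coordinates in an open set. So $|F|^s$ is not locally integrable for $s\geq 2r/(r+1)$.

Let $\dim W=n$. Then $\cK_0(W)=\cG_0(W)$ is spanned by the $g_B$, and $\cE_W(g_B)=\tT_{0;B}$ by Lemma \ref{L4}. These functions satisfy (F4) by Lemma \ref{L3}(c), and (b) follows from Theorem \ref{tB}. For $\dim W<n$ we have $\cH_0(V')=0$, so only $d\geq1$ occurs in $\cK_0(W)$.

Write $F\in\cF_0^0$ as $F_1+F_2$, where $F_1$ collects the terms $\cE_W(\kappa_W)$ with $\dim W=n$. If $F_2\neq0$, take a subspace $W$ of maximal dimension occurring in it. By Lemma \ref{L3}(b) and (\ref{e3.3}), $F_2$ violates (F4), and so does $F$. If $n\le1$, then $F_2=0$ in any case, because $\cG_d(0)=0$ for $d\geq1$.
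\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
The specialization $T(1,x)$ of the Tutte polynomial formula in \cite{B}, Theorem 1.1 (a case attributed there to Ardila and Postnikov) states that
\[
\sum_d\dim\cG_d(W;R)\,x^d=\sum_{S\subset R,\ \RR S=W}(x-1)^{|S|-\dim W}.
\]
Multiply this by (\ref{e1.3}) for $V'$, which is $(x-1)^{\dim W-n}$, and sum over isotropic $W$. By Theorem \ref{tB} this gives (a).

Let $r=\dim W<n$. Then $\cH_{-d}(V')\neq0$ exactly when $r+d\geq n$. So $\cK_0(W;R)\ne0$ exactly when $W$ is spanned by a sublist of $R$ with at least $n$ members. Such a $W$ exists if and only if some $n$ pairwise orthogonal members of $R$ are dependent. This proves (b). Under the hypothesis of (c), each $W$ is spanned by at most one sublist of $R$, so linear independence follows from Theorem \ref{tA}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
Let $R$ be a frame. Suppose first that $V_-$ is spanned by the vectors $\beta_j^+-\beta_j^-$. If $B\subset R$ contains $\beta_j^\pm$, then $c_j=\mp(\beta_j^+-\beta_j^-)/(\beta_j^+|\beta_j^-)$. So the signs involving $c_j$ cancel when (\ref{e2.2}) is summed over $B$, and $\sum_B\tT_{0;B}=\Phi_{0;R}$. This function satisfies (F1) and is holomorphic where the series converges, hence it is meromorphic.

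It therefore lies in $\cF_0^0\cap\cF_0(R)$ for every choice of $V_\pm$. For any such choice, Theorem \ref{tC}(c) gives $\Phi_{0;R}=\sum_Bc_B\tT_{0;B}$. By Lemma \ref{L3}(b), the restriction of $\Phi_{0;R}/g_B$ to $Y_W$, $W=\RR B$, is
\[
c_B\sum_{\mu\in(M\cap W^\perp)/(M\cap W)}q^{|\mu|^2/2}\ee((\mu|z)).
\]
So $c_B$ does not depend on $V_\pm$, and $c_B=1$.

Conversely, a meromorphic function with (F2) and $DF=0$ lies in $\cF_0$, and we may assume $F\in\cF_0^0$. Write $F=F_1+F_2$ as in the proof of Theorem \ref{tA}. Suppose $F_2\neq0$, and take $W$ of maximal dimension occurring in it. The leading term of $\pp_WF_2$ is $\sum t_\nu\kappa_d$ with $d\geq1$. Since $V'_-\ne0$, the function $\kappa_d$ is not constant in $a'_-$, so this term is not killed by some $\bar\p_\gamma$, $\gamma\in V'_-$. By (\ref{e3.3}), $\bar\p_\gamma F_2=-\bar\p_\gamma F_1$ violates (F4), contrary to Lemma \ref{L3}(c). Hence
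\[
F=\sum_{\dim W=n}F_W,\qquad F_W\in\cE_W(\cG_0(W)).
\]

We may assume $F\ne0$. Fix a rational isotropic subspace $W^0$ of dimension $n$; it is maximal isotropic. If $W\cap W^0=0$, then the pairing of $W$ with $W^0$ is non-degenerate. So each basis $B\subset M$ of $W$ is completed to a frame $R$ by vectors of $W^0$. Every other isotropic $n$-element subset of this frame meets $W^0$. After subtracting multiples of such functions $\Phi_{0;R}$, we may thus assume that $F_W=0$ whenever $W\cap W^0=0$. We claim that now $F=0$.

If not, choose $W$ with $F_W\neq0$ and $j=\dim W\cap W^0\geq1$ minimal, and choose $0\neq\beta_0\in M\cap W\cap W^0$. Expanding $\beta_0$ in a basis $B$ of $W$ expresses $g_B$ through fractions that contain $(\beta_0|z)$ in the denominator. Hence
\[
F_W=\sum_Cc_C\,\tT_{0;C\cup\{\beta_0\}},
\]
where each $C$ is a basis of a hyperplane $U\subset W$ with $\beta_0\notin U$.

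Fix such a $U$, so that $\dim U\cap W^0=j-1$. Suppose $W_1\supset U$ and $F_{W_1}\neq0$. By minimality of $j$ there is $\gamma\in W_1\cap W^0$ outside $U$. It is isotropic and orthogonal to $U$ and $\beta_0$, so it lies in $W$. Thus $W_1=W$.

Now compute $y\bar\p_{\beta_0}F=0$ by Lemma \ref{L4}(b), and take the $U$-component in the sense of Theorem \ref{tB} for $k=-1$. Only $F_W$ contributes. The vector dual to $\beta_0$ is the same for all $C$ spanning $U$, so we obtain $\sum_{\RR C=U}c_Cg_C=0$. The ratio $g_{C\cup\{\beta_0\}}/g_C$ also depends only on $U$. Summing over $U$ gives $F_W=0$, a contradiction.
\end{proof}

\section{Proof of Lemmas \ref{L1}--\ref{L4}}
We shall use two standard facts. Let $\tau$ be not quadratic over $\QQ$, let $U$ be a rational subspace, and let $A$ be the abelian variety $U_\CC/((M\cap U)\tau+M\cap U)$.
\begin{enumerate}
\item[(A1)] The Lie algebra of an algebraic subgroup of $A$ is the complexification of a rational subspace. Indeed, the identity component is the image of an endomorphism, and $A$ is a power of an elliptic curve without complex multiplication.
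\item[(A2)] Let $C\subset A$ be an irreducible hypersurface, and $A_0$ the identity component of its stabilizer. Then $C/A_0$ is ample in $A/A_0$. Its Gauss map, which sends a smooth point to its conormal line in $\mathbb P(\operatorname{Lie}(A/A_0)^*)$, is dominant (\cite{BL}, Sections 3.3 and 4.4).
\end{enumerate}

\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
\emph{Step 1: the polar divisor.} The germs of regular functions at a point form the factorial ring of convergent power series in $\tau,z,\bar\tau,\bar v$. An irreducible holomorphic germ stays irreducible in this ring, as one sees by freezing $\bar\tau$ and $\bar v$. So in (F1) we may take $G$ and $H$ coprime. Coprime germs remain coprime at nearby points, hence the local denominators define a divisor $Z$ on $X$. By (F2), $Z$ is invariant under translation by $M\tau+M$.

Let $\Sigma$ be a small connected open piece of the smooth part of the support of $Z$. Near $\Sigma$ write $F=G/H^j$, where $H$ is a reduced equation of $\Sigma$, $j\geq1$, and $H\nmid G$. Let $\nabla$ be the holomorphic gradient in $z$ with respect to $(\,.\,|\,.\,)$. Then
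\begin{equation}\label{e4.1}
0=D_kF=\frac{D_kG}{H^j}-j\,\frac{G\,DH-2(\nabla H|\nabla G)}{H^{j+1}}-j(j+1)\frac{G\,(\nabla H|\nabla H)}{H^{j+2}} .
\end{equation}
So $(\nabla H|\nabla H)=0$ on $\Sigma$. Also $\tau$ is not constant on $\Sigma$, since $H=\tau-\tau_0$ in (\ref{e4.1}) would give $H\mid G$. After shrinking $\Sigma$ we may assume $\nabla H\neq0$ on it.

\emph{Step 2: the conormal directions.} Let $W$ be the smallest rational subspace with $\nabla H\in W_\CC$ everywhere on $\Sigma$. Call a point of $\Sigma$ \emph{general} if $\tau$ is not quadratic and $W$ is also the smallest rational subspace with this property at that single point. There are countably many rational subspaces, so almost all points are general.

At a general point $(\tau,z)$, apply (A2) to the component $C$ through $z$ of the image of the fibre $Z_\tau$ in $V_\CC/(M\tau+M)$. By (A1), $\operatorname{Lie}A_0=U_\CC^\perp$ with $U$ rational. The values of $\nabla H$ along $C$ near $z$ lie in $U_\CC$ and are Zariski dense in $\mathbb P(U_\CC)$. The first fact gives $W\subset U$. The second gives $U\subset W$ and, by Step 1, shows that $W$ is isotropic.

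Since $\Sigma$ is tangent to $W_\CC^\perp$, we may choose $H$ to depend only on $\tau$ and $w$. Then $(\nabla H|\nabla H)=\Box H=0$ identically, and (\ref{e4.1}) gives
\begin{equation}\label{e4.2}
(\nabla H|\nabla G)=2\pi i\,H_\tau\,G\quad\text{on }\Sigma,\qquad H_\tau=\p_\tau H .
\end{equation}
We can use $H$ as a coordinate in place of one of the $w_i$, and $G$ is holomorphic in $w$. So $H\nmid G$ implies that $G\neq0$ at almost all points of $\Sigma$.

\emph{Step 3: solving (\ref{e4.2}).} Fix a general point $(\tau,z)$ with $G\neq0$, and put $\eta=\nabla H(\tau,z)$. The function $H$ is constant in the directions of $W_\CC\subset W_\CC^\perp$, so $G=H^jF$ is defined, with poles, near $(\tau,z+W_\CC)$. Put $f(\xi)=G(\tau,z+\xi)$ for $\xi\in W_\CC$. Locally $f$ is a real analytic function divided by a holomorphic one, and $f(0)\ne0$. By (F2), (\ref{e4.2}) and analytic continuation, for $\alpha\in M\cap W$,
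\[
f(\xi+\alpha)=f(\xi),\qquad f(\xi+\alpha\tau)=\ee(-(\alpha|z))f(\xi),\qquad \p_\eta f=2\pi i\,H_\tau(\tau,z)\,f .
\]
The polar divisor of $f$, defined as in Step 1, is periodic. The last equation forces it to be tangent to $\eta$, hence invariant under $\CC\eta$. By (A1) and generality its stabilizer is all of $W_\CC$, so it is empty.

Write $\xi=\xi_1\tau+\xi_2$ with $\xi_1,\xi_2\in W$. Then $f$ has a Fourier expansion in the functions $\ee((\nu_1-z|\xi_1)+(\nu_2|\xi_2))$, $\nu_1,\nu_2\in M^*$. These are eigenfunctions of $\p_\eta$, with eigenvalues $2\pi i(\eta|\nu_1-z-\bar\tau\nu_2)/(\tau-\bar\tau)$. One of the eigenvalues must equal $2\pi iH_\tau$, that is,
\begin{equation}\label{e4.3}
\bar\tau\bigl(H_\tau-(\nabla H|\nu_2)\bigr)=\tau H_\tau+(\nabla H|z-\nu_1).
\end{equation}

\emph{Step 4: conclusion.} There are countably many pairs $(\nu_1,\nu_2)$. So one pair satisfies (\ref{e4.3}) on a set of positive measure, and hence on all of $\Sigma$. Since $\bar\tau$ is not a quotient of holomorphic functions on $\Sigma$, both sides of (\ref{e4.3}) vanish. Therefore
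\[
(\nabla H|z+\nu_2\tau-\nu_1)=0\quad\text{on }\Sigma .
\]
So the hypersurface $C/A_0$ of Step 2 is locally a cone with vertex $\nu_1-\nu_2\tau$, and its Gauss map is constant along the generators. But this map is dominant between varieties of the same dimension $\dim W-1$, hence generically finite. It follows that $\dim W=1$.

Thus $W=\RR\beta$ with $\beta\in M$ isotropic, and $(\beta|z+\nu_2\tau-\nu_1)=0$ on $\Sigma$. So every component of $Z$ is a special hyperplane with isotropic $\beta$. Each component has a translate by $M\tau+M$ that meets a fixed compact subset of the fibre $\tau=i$. Hence there are finitely many components up to translation, and a suitable list $R$ exists.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L2}}]
A non-empty intersection of special hyperplanes of codimension $r$ has the form $Y=\{z+\mu\tau+b\in W_\CC^\perp\}$. Here $\mu,b\in V$, and $W$ is rational of dimension $r$, for the moment not necessarily isotropic. (For $r=0$ we take $Y=X$.) Put $F^\sharp=p_{-b}t_{-\mu}F$, and call $\pp_WF^\sharp$ the principal part of $F$ along $Y$.

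\emph{Step 1: local properties.} Near any point write $F=\sum_YF_Y+F_*$. Here $F_Y$ collects the terms $G/\prod H_i$ whose hyperplanes intersect in $Y$, and $F_*$ collects those with an intersection of codimension $<r$. Only $F_Y$ contributes to the principal part along $Y$. So the latter extends analytically to all of $Y$.

Suppose that it vanishes. After moving $Y$ to $Y_W$, write $F_Y=G/Q$, and split $G$ into its Taylor polynomial in $w$ of degree $\deg Q$ and a remainder $\sum_{|I|=\deg Q+1}w^IG_I$. The fractions $w^I/Q$ have positive degree, so they lie in $\cN(W)$. Hence $F_Y$ is a combination of elements of $\cN(W)$ with regular coefficients. Consequently, if the principal parts along all $Y$ vanish, then $F$ has polar rank $\le r-1$.

The subspace $\bigoplus_d\cG_d(W;R)$ of $\cR(W)/\cN(W)$ is stable under the $w_i$: expand $w_i$ in the linear forms of the denominator and cancel. So all principal parts of $F$ take their values in this finite-dimensional space.

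\emph{Step 2: the possible $Y$.} Suppose $\pp_WF^\sharp=f_0+f_1+\cdots$, where $f_j$ has degree $-r-d+j$ and $f_0\neq0$. Write $w_i=(\gamma_i|z)$. The component of degree $-r-d-2$ of $D_kF^\sharp=0$ is $\sum(\gamma_i|\gamma_j)\p_{w_i}\p_{w_j}f_0=0$. By (\ref{e3.2}), $W$ is isotropic. In the coordinates (\ref{e2.1}), the next two components are
\begin{equation}\label{e4.4}
\sum_i\p_{w_i}\p_{v_i}f_0=0,\qquad \Bigl(D'_k+\sum_i\p_{v_i}^2\Bigr)f_0=2\sum_i\p_{w_i}\p_{v_i}f_1 .
\end{equation}

By (\ref{e1.1}), $p_\gamma F^\sharp=\ee(-(\mu|\gamma))F^\sharp$ for $\gamma\in M^*$, and $t_\alpha F^\sharp=\ee((b|\alpha))F^\sharp$ for $\alpha\in M$. For $\alpha\in W$, the factor $\ee((\alpha|z))$ equals $1$ at $w=0$. So $f_0$, as a function of $(v_i)\in W_\CC$, transforms under the lattice $\Lambda=(M\cap W)\tau+M^*\cap W$ by the unitary character $\alpha\tau+\gamma\mapsto\ee((b|\alpha)-(\mu|\gamma))$.

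Expand $f_0$ in unitary characters of $W_\CC$. On a non-trivial character the $\p_{v_i}$ act by scalars which are not all zero, so its coefficient vanishes by (\ref{e4.4}) and (\ref{e3.2}). Hence $f_0$ is independent of the $v_i$, and the character of $\Lambda$ is trivial. The latter means $\mu\in M+W^\perp$ and $b\in M^*+W^\perp$. As $Y$ depends only on $\mu,b$ modulo $W^\perp$, we may take $\mu\in M$ and $b\in M^*$. Then $F^\sharp=F$. Together with Step 1 this proves (b).

\emph{Step 3: the leading term.} Now let $F^\sharp=F$. The invariance of $F$ under $t_{M\cap W}$ and $p_{M^*\cap W}$ shows that
\[
f_1+2\pi i\sum_i\frac{\Im v_i}{y}\,w_if_0
\]
is $\Lambda$-periodic. So the mean of $\p_{v_i}f_1$ over $W_\CC/\Lambda$ is $-\frac\pi yw_if_0$. Averaging the second equation in (\ref{e4.4}) and using Euler's identity gives
\[
D_k'f_0=-\frac{2\pi}y\sum_i\p_{w_i}(w_if_0)=\frac{2\pi d}{y}f_0,\qquad\text{that is,}\quad D'_{k-d}f_0=0 .
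\]
On functions holomorphic in $u$, the operator $\bar D$ does not involve $w$. Hence $\bar D'f_0=0$. The function $f_0$ is regular in $(\tau,z')$ by Step 1. It is fixed by $t_{M'}$ and $p_{M'^*}$, because $F$ is fixed by $t_{M\cap W^\perp}$ and $p_{M^*\cap W^\perp}$. Now (a) follows from Proposition \ref{p1} for $V'$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3}}]
Consider first $\kappa=g\psi$, where $g=1/\prod_{\beta\in S}(\beta|z)\in\cG_d(W;R)$ and $\psi\in\cH_{k-d}(V')$. Put $K=\omega_Wg$, $A=\sum w_i^2$ and $C=\sum w_i(v_i-\bar v_i)$. Then
\begin{gather*}
\p_{\bar v_i}K=-\p_{v_i}K=\frac\pi yw_iK,\qquad
4\pi i\,\p_\tau K=-4\pi i\,\p_{\bar\tau}K=\frac{\pi^2}{y^2}(A+2C)K,\\
\sum_i\p_{w_i}(w_iK)=-\Bigl(d+\frac\pi y(A+C)\Bigr)K,\qquad
4\pi i\,\bar\p_aK=\frac{2\pi^2}{y^2}CK .
\end{gather*}
With (\ref{e2.1}) these formulas give $D_dK=\bar DK=0$. Since $K$ and $\psi$ depend on orthogonal components of $z$, it follows that $D_k(K\psi)=\bar D(K\psi)=0$. So every term of (\ref{e2.6}) satisfies (F3). The terms are permuted by $t_M$ and $p_{M^*}$.

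For convergence, note that
\[
e^{-\pi y|a|^2}\,|\omega_W|\,e^{-2\pi y\|a'_-\|^2}=\exp\Bigl(-\frac\pi{2y}\sum_iw_i\bar w_i-\pi y\|a'\|^2\Bigr).
\]
Let $\mu$ and $b$ run over complements of $M\cap W$ in $M$ and of $M^*\cap W^\perp$ in $M^*$. Then $t_\mu p_b(\omega_W\psi)$ is a polynomial in $\mu$ times the exponential of a quadratic polynomial in $(\mu,b)$, both with regular coefficients. By the last formula, the real part of the quadratic part is negative definite. This remains true when $\bar\tau,\bar v$ vary independently in a small complex neighbourhood.

The remaining factor $g(z+\mu\tau+b)$ is the inverse of a product of functions $(\beta|z)+j\tau+j'$, with $\beta\in S$ and $j,j'\in\ZZ$. For each $\beta$ at most one such function vanishes at a given point, and the others are uniformly bounded away from zero near that point. Group the terms according to which factors vanish. This writes $\cE_W(\kappa)$ locally as a finite sum of fractions $G/\prod H_i$, where $G$ is a normally convergent series of regular functions and the $H_i$ correspond to a sublist of $S$. This proves (a) and the second claim of (b). If $d=0$, the $H_i$ in each fraction are linearly independent, which gives (c).

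At a point of $Y_W$, the vanishing factors span $W$ only if $\mu,b\in W^\perp$. These terms add up to $\omega_W\sum_{\nu\in M'}t_\nu\kappa$, and by linearity this holds for every $\kappa$. Since $\omega_W=1$ at $w=0$, the leading term is $\sum_\nu t_\nu\kappa_d$. It is non-zero by Proposition \ref{p1}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L4}}]
Write $x=x_0+\sum\rho_j\beta_j+x'$ with $x_0\in W_+$, so that $\rho_j=(c_j|x)$. Put $s_j=(\beta_j|x)$ and $\xi_j=(c_j|\xi)$. The vector $\sum\xi_j\beta_j\in W$ has negative component $\xi$, so $|\sum s_j\xi_j|\le\|x_0\|\,\|\xi\|$. Where the integrand of (\ref{e2.2}) is non-zero we have $s_j(\rho_j+\xi_j)\geq0$, and therefore
\[
|x|^2+2\|x'_-\|^2+2\|\xi\|^2\geq\|x'\|^2+\tfrac13\bigl(\|x_0\|^2+\|\xi\|^2\bigr)+2\sum_j|s_j|\,|\rho_j+\xi_j| .
\]
Thus $P_B(x)e^{-\pi|x|^2}$ decays exponentially in $\|x\|$, as long as the $s_j$ stay away from $0$. For $x=\sqrt y(\mu+a)$ this is the convergence claimed in (a).

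Put $\Psi=y^{(n-r)/2}P_B(\sqrt y\,a)$, so that $\tT_{0;B}=\sum_{\mu\in M}t_\mu\Psi$. For $\Im\zeta\ne0$ and $\rho_0\in\RR$ we have
\[
-\frac12\int_\RR\bigl(\sgn\Im\zeta+\sgn(\rho+\rho_0)\bigr)\,\ee(\rho\zeta)\,d\rho=\frac{\ee(-\rho_0\zeta)}{2\pi i\zeta}.
\]
Give $W$ the Lebesgue measure for which $\ZZ B$ has covolume $1$, and apply this formula with $\zeta=(\beta_j|z)$ for each $j$. Since $\sum_jc_j\otimes\beta_j=-\sum_ie_i^-\otimes(e_i^++e_i^-)$, we get
\[
\int_Wt_\alpha\Psi\,d\alpha
=\frac{\psi_W}{\prod_j2\pi i(\beta_j|z)}\prod_{i}\int_\RR\sqrt2\,e^{-2\pi\rho^2}\,
\ee\Bigl(-\Bigl(\frac{\Im v_i}{y}+\frac{\rho}{\sqrt y}\Bigr)w_i\Bigr)d\rho
=\frac{\omega_W\psi_W}{\prod_j2\pi i(\beta_j|z)} .
\]
As a function of $\alpha\in W$, $t_\alpha\Psi$ is the convolution of an exponentially decreasing function with a Gaussian, so it is a Schwartz function. We have $\ee((\alpha|b))\,t_\alpha\Psi=p_bt_\alpha\Psi$, and the lattice dual to $M\cap W$ is $M^*/(M^*\cap W^\perp)$. Poisson summation now gives
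\[
\sum_{\alpha\in M\cap W}t_\alpha\Psi=\sum_{b\in M^*/(M^*\cap W^\perp)}p_b(\omega_W\,g_B\,\psi_W).
\]
Applying $t_\mu$ and summing over $\mu\in M/(M\cap W)$ proves (a).

For (b), note that $y\bar\p_\gamma$ commutes with the $t_\mu$, and acts on functions of $(\tau,a)$ as $\frac i2$ times the derivative in $a$ along $\gamma$. Away from the hyperplanes $(\beta_j|x)=0$, differentiation along $\gamma$ replaces the $j$-th factor in (\ref{e2.2}) by $2(c_j|\gamma)\,\delta((c_j|x+\xi))$. The integral then localizes on a translate of $c_j^\perp\cap V_-$. This subspace is the space $W_-$ of the set $B\setminus\{\beta_j\}$, and the dual vectors of that set are the projections of the $c_i$, $i\neq j$, to it. So the derivative of $P_B$ is
\[
-\sqrt2\sum_j\frac{(c_j|\gamma)}{\|c_j\|}\,P_{B\setminus\{\beta_j\}} .
\]
The differentiated series converges locally uniformly by (a), and (b) follows.
\end{proof}

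\end{document}
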